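\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The virial theorem and the dark mass of clusters of galaxies in brane world models with a regular bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Randall-Sundrum brane the virial theorem contains a dark mass term, which is generated by the bulk Weyl tensor and is not determined by the brane equations. We bound this term by using the full non-linear static field equations of the bulk. Let $\ell$ be the anti-de Sitter radius. If the brane fields are weak and slowly varying on a scale $L$ around a point, and the bulk is regular down to a proper depth $\ell\ln(2L/\ell)$, then the dark radiation density at that point satisfies $8\pi G\rho_U\le \Lambda_*=10^4\,\ell^2L^{-4}\ln(L/\ell)$. The proof requires no spatial symmetry, equation of state, energy condition or asymptotic condition, and the bulk curvature need not be small. The power of $L$ is optimal. For spherical clusters we obtain the exact virial inequality $2K+\Omega\le\Lambda_*I/3$. If a static bulk is regular in a layer $5$ mm thick, the dark mass within $2$ Mpc of the center of a cluster is less than $10^{-3}M_\odot$. Conversely, a dark radiation halo that accounts for the virial mass discrepancy requires a singularity, a horizon, or another breakdown of the static vacuum bulk within $4$ mm of the brane.
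\end{abstract}


\maketitle

\section{Introduction}

The velocities of the galaxies in a cluster, and the temperature of its gas, are much too high to be balanced by the gravity of the observed baryons \cite{BT,RB}. Together with the flat rotation curves of spiral galaxies, this virial mass discrepancy is one of the classical arguments for dark matter. Since the evidence is gravitational, it is natural to ask whether it could instead signal a change in the law of gravity.

In the model of Randall and Sundrum \cite{RS} our universe is a brane in a five-dimensional bulk with a negative cosmological constant and curvature radius $\ell$. The Einstein equations induced on the brane contain the projection $E_{\mu\nu}$ of the bulk Weyl tensor \cite{SMS}. It acts as a trace-free fluid, whose energy density $\rho_U$ is called the dark radiation. Halos of this fluid have been used to model rotation curves and gravitational lensing \cite{halo,fits}.

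Harko and Cheng \cite{HC} applied this idea to clusters. Extending the method of Jackson \cite{Ja}, they found, for spherical symmetry, weak fields and small velocities, the virial theorem
\begin{equation}
2K+\Omega+\frac13\Lambda I-\Omega_U=0. \label{HC}
\end{equation}
Here $K$, $\Omega$ and $I$ are the kinetic energy, potential energy and moment of inertia, and $\Omega_U$ is the contribution of the dark mass $M_U$ associated with $\rho_U$. They proposed that $\Omega_U$ accounts for the mass discrepancy. A related theorem for a brane without mirror symmetry was given in \cite{HS}. The brane equations do not fix the size of $\Omega_U$. In \cite{HC} it is obtained from an assumed equation of state or from the observations, and the bulk is left unspecified.

What is known about the restrictions coming from the bulk is mostly perturbative or numerical. With regularity imposed at the anti-de Sitter horizon, general relativity is recovered at distances much larger than $\ell$, both in linear theory \cite{GT,GKR} and at second order \cite{second}. Wiseman \cite{Wi} found the same behavior numerically for non-linear stars with radii of a few $\ell$. Numerical integration of prescribed brane data into the bulk typically runs into pathologies \cite{CRSS}. These results do not cover a bulk that is far from anti-de Sitter space, or that has different asymptotics, and so they do not exclude the halos of \cite{HC}.

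The closest non-perturbative results that we know are due to Hickling and Wiseman \cite{HW} and to Fischetti, Hickling and Wiseman \cite{FHW}. For a static four-dimensional bulk with a closed conformal boundary, they proved that the holographic vacuum energy is non-positive, both in total and in certain regions selected by the boundary curvature. Their tool is a subharmonic function which goes back to \cite{BGH} (see also \cite{Lee}), and which we also use. Their arguments need assumptions on all the ends of the bulk, and they do not give a bound at an arbitrary point.

In this paper we derive a bound that is local and holds at any point where the brane fields are weak and slowly varying. If $L$ is a scale on which this is so, and the bulk is static and regular to the depth $\ell\ln(2L/\ell)$, then
\begin{equation}
8\pi G\rho_U\le\Lambda_*\equiv10^4\,\frac{\ell^2}{L^4}\ln\frac{L}{\ell}. \label{main}
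\end{equation}
The precise conditions are listed in Section \ref{cond}. Nothing is assumed about the bulk below this depth, and no bound on its curvature is assumed above it. Eq.~(\ref{main}) replaces the free term in Eq.~(\ref{HC}) by an explicit upper limit, which for clusters is negligible. It also shows at what depth the bulk must fail to be regular if a dark radiation halo is present.

Section II collects the static field equations. In Section III the virial theorem is written in exact form. Section IV contains the proof of Eq.~(\ref{main}), the resulting bounds on the dark mass and on the virial, and examples which test their optimality. Clusters of galaxies are considered in Section V, and the scope of the results is discussed in Section VI. We use units with $c=1$.

\section{Static gravitational fields on the brane and in the bulk}

The bulk is $Z_2$ symmetric, and we consider one side of it. It satisfies $R_{IJ}=-4g_{IJ}/\ell^2$, and its metric is static,
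\begin{equation}
ds^2=-N^2dt^2+\gamma_{ab}dx^adx^b .
\end{equation}
A slice $t={\rm const}$ is a four-dimensional Riemannian manifold $\mathcal M$, with connection $\nabla$, Laplacian $\Delta$ and distance $d$. Its boundary $\Sigma$ is a slice of the brane, with metric $h_{ij}$, connection $D$ and outward unit normal $n$. The field equations are
\begin{equation}
\Delta N=\frac{4N}{\ell^2},\qquad R_{ab}(\gamma)=B_{ab}-\frac{3}{\ell^2}\gamma_{ab},\qquad
B_{ab}\equiv\frac{\nabla_a\nabla_bN}{N}-\frac{\gamma_{ab}}{\ell^2}. \label{bulk}
\end{equation}
The trace-free tensor $B_{ab}$ is the electric part of the bulk Weyl tensor. Since $E_{\mu\nu}$ enters the brane Einstein equations with a minus sign \cite{SMS}, the dark radiation density is
\begin{equation}
8\pi G\rho_U=-B_{nn}. \label{rhoU}
\end{equation}
This quantity is denoted by $3\alpha U$ in \cite{HC}.

The brane tension is $\lambda_b=3/(4\pi G\ell^2)$. Any four-dimensional vacuum energy is counted as part of the matter. The matter has density $\rho$ and stress tensor $T_{ij}$, with trace $\Pi$. Let $\mathcal K_{ij}$ be the extrinsic curvature of $\Sigma$ in $\mathcal M$, with trace $k$, and put $\kappa=\partial_n\ln N$ and $a_i=D_i\ln N$. The junction conditions are
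\begin{equation}
\ell\,\mathcal K_{ij}=h_{ij}+\frac{3T_{ij}+(\rho-\Pi)h_{ij}}{\lambda_b},\qquad
\ell\kappa=1-\frac{2\rho+\Pi}{\lambda_b}. \label{junc}
\end{equation}
On $\Sigma$ we have $\Delta N=D^2N+k\kappa N+\nabla_n\nabla_nN$. This gives the exact Poisson equation
\begin{equation}
\frac{D^2N}{N}=\frac{3}{\ell^2}-k\kappa-B_{nn}
=4\pi G\left[\rho+\Pi+\frac{\rho(2\rho+\Pi)}{\lambda_b}+2\rho_U\right]. \label{poisson}
\end{equation}

Following \cite{BGH,Lee,HW} we introduce
\begin{equation}
F=|\nabla N|^2-\frac{N^2}{\ell^2},\qquad u=\frac{F}{N^2}\ge-\frac1{\ell^2}.
\end{equation}
Then $\nabla_aF=2NB_{ab}\nabla^bN$. Eqs.~(\ref{bulk}) and the contracted Bianchi identity imply $\nabla^aB_{ab}=0$, and hence
\begin{equation}
\nabla^a\left(N^{-1}\nabla_aF\right)=2NB_{ab}B^{ab}. \label{BGH}
\end{equation}
Let $\mathcal D=\Delta+\nabla\ln N\cdot\nabla$ be the five-dimensional wave operator acting on static functions. For any constant $\epsilon$, Eq.~(\ref{BGH}) can be rewritten as
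\begin{equation}
\mathcal Dw+\frac{3}{\ell^2}w=uw+2NB_{ab}B^{ab}\ge uw,\qquad w\equiv\frac{F+\epsilon^2}{N}. \label{weq}
\end{equation}

On the brane the function $u$ is determined by the acceleration and by the matter,
\begin{equation}
u=|a|^2+\kappa^2-\frac1{\ell^2}=|a|^2-\frac{8\pi G}{3}(2\rho+\Pi)\left(1-\frac{2\rho+\Pi}{2\lambda_b}\right). \label{ubrane}
\end{equation}
Using $B_{ni}=D_i\kappa+(\kappa h_{ij}-\mathcal K_{ij})a^j$, the normal component of $\nabla F$ gives
\begin{equation}
8\pi G\kappa\rho_U=-\frac{\partial_nF}{2N^2}+a^iD_i\kappa+(\kappa h_{ij}-\mathcal K_{ij})a^ia^j. \label{flux}
\end{equation}
Thus the brane fields fix the boundary value of $F$, and the dark radiation is, up to local terms, the rate at which $F$ grows into the bulk.

\section{The exact virial theorem on the brane}

For a bounded region $V$ of $\Sigma$ we define the baryonic mass and the dark mass by
\begin{equation}
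M_B=\int_VN\left[\rho+\Pi+\frac{\rho(2\rho+\Pi)}{\lambda_b}\right]dV,\qquad M_U=2\int_VN\rho_U\,dV .
\end{equation}
For spherical weak fields $M_U$ is the dark mass of \cite{HC}. Integration of Eq.~(\ref{poisson}) gives the dynamical mass, as measured by the acceleration of test bodies on the boundary of $V$,
\begin{equation}
M_{\rm dyn}\equiv\frac1{4\pi G}\oint_{\partial V}D_iN\,dS^i=M_B+M_U. \label{gauss}
\end{equation}
No symmetry is needed for this relation.

Consider now a spherical cluster with a regular center and with brane metric
\begin{equation}
ds^2=-N^2dt^2+dl^2+r^2(l)\left(d\vartheta^2+\sin^2\vartheta\,d\phi^2\right).
\end{equation}
Take a separately conserved component of the matter, for instance the galaxies or all the baryons. Let its density be $\rho_c$ and its radial and tangential pressures $p_r$ and $p_t$. We suppose that $\rho_c+p_r\ge0$ and that $p_r$ vanishes at the edge of the cluster. The conservation law, which for galaxies is a moment of the collisionless Boltzmann equation, can be written as
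\begin{equation}
\frac{d}{dl}\left(r^3p_r\right)=r^2\frac{dr}{dl}(p_r+2p_t)-r^3(\rho_c+p_r)\frac{d\ln N}{dl}.
\end{equation}
By Eq.~(\ref{gauss}), $r^2dN/dl=G[M_B(l)+M_U(l)]$, where the masses are those inside the sphere $l$. Integrating over the cluster we obtain
\begin{equation}
2K+\Omega-\Omega_U=0, \label{virial}
\end{equation}
where $K=2\pi\int(p_r+2p_t)r^2dr$ and
\begin{equation}
\Omega=-G\int\frac{(\rho_c+p_r)M_B}{Nr}\,dV,\qquad
\Omega_U=G\int\frac{(\rho_c+p_r)M_U}{Nr}\,dV. \label{omegas}
\end{equation}
We also define the moment of inertia
\begin{equation}
I=\frac{3}{4\pi}\int\frac{(\rho_c+p_r)\mathcal V}{Nr}\,dV,\qquad \mathcal V(l)=\int_0^lN\,dV . \label{inertia}
\end{equation}

Eq.~(\ref{virial}) is the calculation of \cite{Ja,HC} carried out without approximations. In the Newtonian limit $I=\int\rho_cr^2dV$, a vacuum energy $\Lambda/8\pi G$ contributes $\Lambda I/3$ to $\Omega$, and Eq.~(\ref{HC}) is recovered. It remains to control $\Omega_U$, and for this the bulk equations are needed.

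\section{Dark radiation and dark mass for a regular bulk}

\subsection{Conditions on the brane and on the bulk}\label{cond}

We fix a point $p_0$ of $\Sigma$, normalize $t$ so that $N(p_0)=1$, and choose a length $L\ge10^4\ell$. The norm of a symmetric tensor is the largest modulus of its eigenvalues. We make two assumptions.

{\it (A) The brane is slowly varying on the scale $L$.} There is a smooth function $\chi$ on $\Sigma$, with compact support $\mathcal S$, such that $0\le\chi\le1$, $\chi(p_0)=1$ and
\begin{equation}
L^2|D\chi|^2\le10^{-2}\chi,\qquad L^2|DD\chi|\le10^{-2}.
\end{equation}
On $\mathcal S$ each of the following quantities is at most $10^{-2}$:
\begin{gather}
|\ln N|,\quad L|a|,\quad L^2|Da|,\quad L^2|u|,\quad L^3|Du|,\quad L^4|DDu|,\nonumber\\
\frac{L^2}{\ell}\left|\mathcal K_{ij}-\frac{h_{ij}}{\ell}\right|,\quad
\frac{L^2}{\ell}\left|\kappa-\frac1\ell\right|,\quad \frac{L^3}{\ell}|D\kappa|. \label{A}
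\end{gather}

{\it (B) The bulk is regular to the depth $y_L=\ell\ln(2L/\ell)$.} The set $\mathcal N$ of points of $\mathcal M$ within the distance $y_L$ of $\mathcal S$ is compact. On $\mathcal N$ the fields are smooth, $N>0$, and Eqs.~(\ref{bulk}) hold. All the boundary points of $\mathcal M$ in $\mathcal N$ are brane points, at which the density and the principal pressures do not exceed $\lambda_b/6$ in modulus.

By Eqs.~(\ref{junc}) and (\ref{ubrane}), condition (A) involves only the brane metric and the matter. In a nearly Euclidean ball of radius about $40L$ one can take for $\chi$ a slight smoothing of $[1-r^2/(40L)^2]_+^3$.

Condition (B) says that the layer $\mathcal N$ contains no singularity, horizon, bulk matter or boundary of another kind. It places no restriction on the topology of the layer or on the size of its Weyl curvature. By Eq.~(\ref{junc}) it implies $\mathcal K_{ij}>0$ and $\kappa>0$ on $\Sigma\cap\mathcal N$, so that the boundary is strictly convex. Hence a point of $\mathcal S$ is joined to any other point at a distance less than $y_L$ by a shortest geodesic. This geodesic meets $\Sigma$ only at its end points, and does so transversally.

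Until the end of Section \ref{maxp} we set $\ell=1$, and in Eq.~(\ref{weq}) we take $\epsilon=1/L$.

\subsection{The barrier function}

On the brane $w=\epsilon^2f$, where $f=N^{-1}+L^2Nu$. From (\ref{A}) we find on $\mathcal S$
\begin{equation}
0.979\le f\le1.021,\qquad |Df|\le0.021\epsilon,\qquad |DDf|\le0.021\epsilon^2 .
\end{equation}
For a distance $y$ we define
\begin{equation}
x(y)=\epsilon^2e^{2y},\qquad j(x)=1+Cx(2-\ln x),\qquad C=4000 .
\end{equation}
Since $L\ge10^4$, the number $j_0=j(\epsilon^2)$ lies between $1$ and $1.001$. The function $\psi=(j_0/f)^{1/3}$ therefore satisfies, on $\mathcal S$,
\begin{equation}
0.99\le\psi\le1.008,\qquad |D\psi|\le0.008\epsilon,\qquad |DD\psi|\le0.008\epsilon^2 .
\end{equation}
We put $\omega=\epsilon^2+\chi\psi$. This is a smooth function on $\Sigma$, equal to $\epsilon^2$ outside $\mathcal S$, and
\begin{equation}
\epsilon^2\le\omega\le1.01,\qquad |D\omega|^2\le0.012\,\epsilon^2\omega,\qquad |DD\omega|\le0.02\,\epsilon^2. \label{omega}
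\end{equation}

The barrier is the following function of a brane point $p$ and a distance $y\ge0$:
\begin{equation}
W(p,y)=\epsilon^2e^yY,\qquad Y=\frac{j(x)}{X^3},\qquad X=\omega(p)-x(y). \label{barrier}
\end{equation}
It is defined where $X>0$, which implies $\chi(p)>0$, $x<1.01$ and $y<y_L$. Let
\begin{equation}
s=\frac{x}{j}\frac{dj}{dx},\qquad \sigma=\frac{x}{X},
\end{equation}
so that $0<s<1$. Using $d^2j/dx^2=-C/x$ we obtain
\begin{gather}
\Gamma\equiv\frac{\partial_yW}{W}=1+2s+6\sigma, \label{Gamma}\\
\frac{\partial_y^2W}{W}-4\Gamma+3=\frac{4x^2}{Y}\frac{\partial^2Y}{\partial x^2}
=-\frac{4Cx}{j}+24s\sigma+48\sigma^2\le8\sigma\Gamma-\frac{4Cx}{j}. \label{Wyy}
\end{gather}
In particular $W$ increases with $y$. At $y=0$ we have
\begin{equation}
W(p,0)=\frac{w(p)}{\chi^3(p)}\ge w(p), \label{W0}
\end{equation}
with equality at $p_0$.

Our aim is to show that
\begin{equation}
w(q)\le W\big(p,d(p,q)\big) \label{goal}
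\end{equation}
for all pairs $p\in\mathcal S$, $q\in\mathcal N$ for which the right hand side is defined. Comparing a solution with a function of two points is a known method for gradient estimates \cite{AX}. The use of a barrier that diverges at the edge of its domain, so that no data are needed there, is due to Keller and Osserman \cite{KO}. The difficulty here is that neither $N$ nor the curvature is known in the bulk. We overcome it by estimating $N$ in terms of the focusing of geodesics.

\subsection{Focusing of the geodesics emitted from the brane}\label{focus}

Let $b$ be a function with $|\nabla b|=1$. At a point of $\Sigma$ put $e_i=D_ib$ and $\mu=\partial_nb$, so that $\mu^2=1-|e|^2$, and suppose that $\mu\ne0$. The tangential part of the Hessian of $b$ is $D_iD_jb+\mu\mathcal K_{ij}$. Its $nn$ component follows from $\nabla^ab\,\nabla_a\nabla_cb=0$. Hence
\begin{equation}
\mathcal Db=\left(h^{ij}+\frac{e^ie^j}{\mu^2}\right)\left(D_iD_jb+\mu\mathcal K_{ij}\right)+a^ie_i+\mu\kappa. \label{Db}
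\end{equation}

The following situation will occur twice. We are given points $p\in\mathcal S$ and $q\in\mathcal N$, with $y_1=d(p,q)>0$ and $x(y_1)<\omega(p)$. A function $\varphi$ is defined on $\Sigma$ near $p$ by $\Phi(\varphi)=\omega$, where $\Phi$ is a smooth function of one variable with
\begin{equation}
\Phi'\ge\Phi/3,\qquad \Phi''\le2\Phi'. \label{Phi}
\end{equation}
Finally, $p$ is a local minimum on $\Sigma$ of $d(\cdot,q)-\varphi$.

Let $c(y)$, $0\le y\le y_1$, be a shortest geodesic from $p$ to $q$. By the first variation formula, the tangential part of its initial velocity is $e=-D\varphi(p)$. We solve $|\nabla b|=1$ along $c$ by the method of characteristics, with $\nabla b$ pointing into the bulk and with the initial values
\begin{equation}
b|_\Sigma=-\varphi+\eta\,d_\Sigma^2(p,\cdot).
\end{equation}
Here $d_\Sigma$ is the distance in $\Sigma$, and $\eta>0$ is small.

The term in $\eta$ is a form of Calabi's device \cite{Ca} for avoiding focal points. Indeed, $c$ minimizes the length minus the initial value of $\varphi$ among nearby curves from $\Sigma$ to $q$, so the second variation is non-negative. After the term in $\eta$ is added, a null direction would be a Jacobi field which vanishes at $p$ and obeys the boundary condition there. Its derivative at $p$ then vanishes too, and so the field is zero. Thus there is no focal point on $c$, including $q$, and $b$ is smooth near $c$.

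By construction $b(q)=y_1-\varphi(p)$ and $\nabla b=\dot c$ on $c$. Every point $q'$ of $\mathcal M$ near $q$ is reached by a characteristic from a point $p'$ near $p$, and
\begin{equation}
d(p',q')-\varphi(p')\le b(q'). \label{support}
\end{equation}

We first estimate $\mathcal Db$ at $p$. Let $\delta=\epsilon^2/\omega(p)\le1$. Differentiating $\Phi(\varphi)=\omega$ and using Eqs.~(\ref{omega}) and (\ref{Phi}), we find at $p$
\begin{equation}
|e|^2\le0.108\,\delta,\qquad
-D_iD_j\varphi=-\frac{D_iD_j\omega}{\Phi'}+\frac{\Phi''}{\Phi'}e_ie_j\le0.06\,\delta\,h_{ij}+2e_ie_j .
\end{equation}
For $\eta=0$ the terms of Eq.~(\ref{Db}) containing $D_iD_jb$ are then at most $0.396\delta+0.034\delta$, and $a^ie_i\le0.004\delta$. Since $\mu<0$ and $|\mu|\ge1-|e|^2$, the remaining terms are at most
\[
-(1-0.108\delta)(4-0.04\epsilon^2)\le-4+0.473\delta .
\]
The sum is below $-4+0.91\delta$. We fix $\eta$ so small that
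\begin{equation}
\mathcal Db(p)<-4+\delta. \label{init}
\end{equation}

Next we follow $\mathcal Db$ along $c$, denoting $d/dy$ by a prime. Let $H=\Delta b$ and $B_{cc}=B_{ab}\dot c^a\dot c^b$. The Raychaudhuri equation and Eqs.~(\ref{bulk}) give
\begin{equation}
H'\le-\frac{H^2}{3}+3-B_{cc},\qquad (\ln N)''=1+B_{cc}-(\ln N)'^2 .
\end{equation}
The unknown Weyl term cancels in the sum. In terms of
\begin{equation}
\theta=-\frac14\mathcal Db=-\frac14\left[H+(\ln N)'\right],\qquad \zeta=\theta+(\ln N)',
\end{equation}
the sum reads $\theta'\ge\theta^2-1+\zeta^2/3$. We now write
\begin{equation}
\mathcal Db=-4(1+\tau-\xi),\qquad \xi(y)=\frac{x(y)}{4\omega(p)}<\frac14, \label{tau}
\end{equation}
which defines $\tau$. Eq.~(\ref{init}) says that $\tau(0)>0$. Since $\xi'=2\xi$, we have $\tau'\ge(\tau-\xi)^2+2\tau+\zeta^2/3$. Therefore $\tau$ remains positive, and
\begin{equation}
\tau'\ge\tau(\tau+1)+\frac{\zeta^2}{3}. \label{riccati}
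\end{equation}

This inequality also controls the lapse. Put $\nu=Ne^y$, so that $(\ln\nu)'=\zeta-\tau+\xi$. Let $\Theta={\rm arcosh}(1+2\tau)$ and $m=\sqrt{\tau(\tau+1)}$. Eq.~(\ref{riccati}) gives $\Theta'\ge m+\zeta^2/(3m)$, and hence
\begin{equation}
\Theta'\ge|\zeta|,\qquad \frac32\Theta'\ge m+|\zeta|\ge\tau+|\zeta| .
\end{equation}
We integrate from $0$ to $y_1$, using $\Theta(0)>0$, $e^\Theta\le2+4\tau$, $\int\xi\,dy\le1/8$ and $|\ln N(p)|\le0.01$. At the point $q$ we obtain
\begin{equation}
e^{-0.01}(2+4\tau)^{-3/2}\le\nu\le e^{0.135}(2+4\tau). \label{lapse}
\end{equation}
Thus the lapse can differ greatly from its anti-de Sitter value $e^{-y}$ only where the geodesics are strongly focused.

\subsection{Absence of shortcuts through the bulk}\label{short}

We show that if $p\in\mathcal S$, $q\in\Sigma$ and $x(d(p,q))<\omega(p)$, then $q\in\mathcal S$. In other words, the domain of the barrier does not reach any part of the brane on which (A) is not assumed. The argument is a local version of those used in \cite{Kasue} to prove that a boundary is connected.

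Take $\Phi(y)=x(y)$, which satisfies Eq.~(\ref{Phi}). Then $\varphi=\frac12\ln(\omega/\epsilon^2)$ is smooth and non-negative on $\Sigma$, and it vanishes outside $\mathcal S$. If the statement were false, the function
\[
\varphi(p)-\varphi(q)-d(p,q)
\]
would have a positive maximum on the compact set $\mathcal S\times(\Sigma\cap\mathcal N)$. At the maximum $0<d(p,q)<\varphi(p)$, so that we are in the situation of Section \ref{focus}. By Eq.~(\ref{tau}), $\mathcal Db(q)<-3$.

On the other hand, Eq.~(\ref{support}) and the maximum property show that the restriction of $b+\varphi$ to $\Sigma$ has a local minimum at $q$. Hence at $q$ we have $e=-D\varphi$ and $D_iD_jb\ge-D_iD_j\varphi$. Moreover $\mu>0$, because the geodesic arrives from the interior.

If $q\notin\mathcal S$, the derivatives of $\varphi$ vanish, and Eq.~(\ref{Db}) gives $\mathcal Db\ge k+\kappa>0$. If $q\in\mathcal S$, Eq.~(\ref{omega}) gives $|e|^2\le0.003$ and $D_iD_jb\ge-0.01h_{ij}$. In this case $\mu\mathcal K_{ij}\ge0.98h_{ij}$, $\mu\kappa\ge0.98$ and $|a^ie_i|<0.01$, so that again $\mathcal Db>0$. Both cases contradict $\mathcal Db(q)<-3$.

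\subsection{The maximum principle}\label{maxp}

We can now prove Eq.~(\ref{goal}). The ratio $w(q)/W(p,d(p,q))$, set equal to zero where $X\le0$, is continuous on the compact set $\mathcal S\times\mathcal N$. Suppose that its maximum $Q$ is greater than $1$, and let it be attained at $(p,q)$. Then $w(q)>0$ and $X>0$. By Eq.~(\ref{W0}), $y_1=d(p,q)>0$.

{\it The point $q$ is not on the brane.} If it were, it would belong to $\mathcal S$, by Section \ref{short}. On $\mathcal S$, Eq.~(\ref{poisson}) and condition (A) give
\[
|B_{nn}|\le|3-k\kappa|+\left|D^ia_i+|a|^2\right|<0.1\epsilon^2 .
\]
Eq.~(\ref{flux}) then gives $|\partial_nF|/N<0.21\epsilon^2$, whereas $\kappa w>0.97\epsilon^2$. Therefore
\[
\partial_nw=\frac{\partial_nF}{N}-\kappa w<0 .
\]
If we move $q$ along the inward normal, $w$ increases at first order. The distance $d(p,q)$ does not increase at first order, since the shortest geodesic arrives from the interior. The ratio would thus exceed $Q$, which is impossible.

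{\it The differential inequality at $q$.} Let $W_1=W(p,y_1)$ and, for $y$ near $y_1$, define
\begin{equation}
\Phi(y)=x(y)+\tilde X(y),\qquad \tilde X=\left[\frac{\epsilon^2e^yj(x(y))}{W_1}\right]^{1/3}.
\end{equation}
The equation $\Phi(\varphi(p'))=\omega(p')$ is equivalent to $W(p',\varphi(p'))=W_1$, and $\varphi(p)=y_1$.

The logarithmic derivative of $\tilde X$ is $\iota=(1+2s)/3$, which lies between $1/3$ and $1$. Since $x\,ds/dx\le s-s^2\le1/4$, we have $\iota'\le1/3\le\iota$. Consequently
\[
\Phi'=2x+\iota\tilde X\ge\frac{\Phi}{3},\qquad \Phi''=4x+(\iota^2+\iota')\tilde X\le2\Phi' .
\]
For $p'$ near $p$ the maximum property gives $W(p',d(p',q))\ge W_1$, that is, $d(p',q)\ge\varphi(p')$, with equality at $p$. We are again in the situation of Section \ref{focus}, now with $b(q)=0$.

Let $q'$ be a point near $q$ on the hypersurface $b=0$. By Eq.~(\ref{support}) there is a point $p'$ with $d(p',q')\le\varphi(p')$, and so $w(q')\le QW_1=w(q)$. Hence the restriction of $w$ to this hypersurface has a local maximum at $q$.

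Along $c$, continued slightly beyond $q$, we have $w(c(y))\le QW(p,y)$, with equality at $y_1$. Therefore at $q$
\[
\nabla w=\Gamma w\,\dot c,\qquad w''\le w\,\frac{\partial_y^2W}{W}.
\]
The Laplacian $\Delta w$ is the sum of $w''$, $Hw'$ and the intrinsic Laplacian of $w$ on the hypersurface, and the last term is non-positive. It follows that
\begin{equation}
\frac{\mathcal Dw}{w}\le\frac{\partial_y^2W}{W}+\Gamma\,\mathcal Db .
\end{equation}
We combine this with Eqs.~(\ref{weq}), (\ref{Wyy}) and (\ref{tau}). Since $4\xi=x/\omega\le\sigma$, the result is
\begin{equation}
u+4\tau\Gamma\le9\sigma\Gamma-\frac{4Cx}{j}. \label{key}
\end{equation}

{\it The inequality (\ref{key}) cannot hold.} We introduce
\[
Z=1+3\sigma,\qquad \varpi=ZX=X+3x\le3.03 .
\]
Since $u\ge-1$ and $\Gamma\ge1$, Eq.~(\ref{key}) implies $4\tau\le1+9\sigma$, or $2+4\tau\le3Z$. Eq.~(\ref{lapse}) then becomes
\begin{equation}
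\nu\le3.5\,Z,\qquad \nu^{-1}\le5.25\,Z^{3/2}. \label{nu}
\end{equation}
From the definition of $w$, and from $w(q)>W_1$, we have
\[
u=\frac wN-\frac{\epsilon^2}{N^2}\ge x\left(\frac Y\nu-\frac1{\nu^2}\right).
\]
We insert this into Eq.~(\ref{key}), drop the positive term $4\tau\Gamma$, divide by $x$, and use $\Gamma\le3Z$. This gives
\begin{equation}
\frac1\nu\left(Y-\frac1\nu\right)+\frac{4C}{j}\le\frac{27Z^2}{\varpi},\qquad Y=\frac{jZ^3}{\varpi^3}. \label{last}
\end{equation}

If $j\ge120\varpi^2$, then $Y\ge120Z^3/\varpi\ge39Z^3$, and Eq.~(\ref{nu}) gives $\nu^{-1}\le0.14Y$. The first term in Eq.~(\ref{last}) is then at least $0.86Y/(3.5Z)>29Z^2/\varpi$, which is a contradiction.

If $j<120\varpi^2$, then $j>1.99Cx$ gives $x<0.046\varpi$. Hence $X>0.86\varpi$, $Z<1.2$ and $\varpi<1.22$. Eqs.~(\ref{nu}) and (\ref{last}) give $4C/j\le27Z^2/\varpi+28Z^3$, and therefore
\[
C<30\left(27Z^2\varpi+28Z^3\varpi^2\right)<3600 .
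\]
This contradicts $C=4000$. We conclude that $Q\le1$, which proves Eq.~(\ref{goal}).

{\it The dark radiation at $p_0$.} For $p=q=p_0$, Eq.~(\ref{goal}) is an equality. Differentiating along the inward normal we get $-\partial_nw\le\Gamma w$ at $p_0$, with $\Gamma$ evaluated at $y=0$. As $N(p_0)=1$, this means that
\[
-\partial_nF\le(\Gamma-\kappa)w .
\]
At this point $w\le1.01\epsilon^2$, $s\le C\epsilon^2(1+2\ln L)$, $\sigma\le\epsilon^2/0.99$ and $\kappa\ge1-0.01\epsilon^2$. The last two terms of Eq.~(\ref{flux}) add up to less than $2\times10^{-4}\epsilon^4$. Hence
\begin{equation}
8\pi G\kappa\rho_U\le\left(8080\ln L+4044\right)\epsilon^4 . \label{final}
\end{equation}

\subsection{Bounds on the dark radiation, the dark mass and the virial}

We use $\ln(L/\ell)>9$ in Eq.~(\ref{final}) and restore $\ell$. This gives our main result: {\it if conditions (A) and (B) hold at $p_0$, then}
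\begin{equation}
8\pi G\rho_U(p_0)\le\Lambda_*=10^4\,\frac{\ell^2}{L^4}\ln\frac L\ell. \label{result}
\end{equation}

Suppose that (A) and (B) hold, with the same $L$, at every point of a region $V$ of any shape. Then Eq.~(\ref{gauss}) gives
\begin{equation}
M_{\rm dyn}-M_B=M_U\le\frac{\Lambda_*}{4\pi G}\int_VN\,dV. \label{massbound}
\end{equation}
For a spherical cluster we insert this into Eq.~(\ref{omegas}) and use Eq.~(\ref{inertia}). The virial theorem becomes
\begin{equation}
2K+\Omega=\Omega_U\le\frac13\Lambda_*I. \label{virbound}
\end{equation}
Thus the bulk Weyl tensor can bind the cluster no more strongly than a negative cosmological constant $-\Lambda_*$. The velocities and the total depth of the potential well need not be small, since (A) refers only to a neighborhood of each point.

Eq.~(\ref{result}) can also be read as a singularity theorem. Let $\rho_U(p_0)>0$, and suppose that (A) holds for some $L$ with $\Lambda_*<8\pi G\rho_U(p_0)$. Then (B) must fail at the depth $\ell\ln(2L/\ell)$. At the threshold value $L_U$, defined by $\Lambda_*=8\pi G\rho_U$, this depth is
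\begin{equation}
y_U=\frac\ell4\left[\ln\frac{1}{8\pi G\rho_U\ell^2}+\ln\ln\frac{L_U}{\ell}+\ln\left(1.6\times10^5\right)\right]. \label{depth}
\end{equation}

\subsection{Optimality of the bounds}\label{opt}

We again set $\ell=1$. Consider the Schwarzschild-anti-de Sitter bulk
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega_3^2,\qquad A=r^2+1-\frac{r_h^4+r_h^2}{r^2},
\end{equation}
cut off by a brane at $r=R$. We fix $r_h\ge100$ and let $R\to\infty$. The brane is an Einstein static universe \cite{GM}, whose matter has $\rho\simeq3/(8\pi GR^2)$ and pressure $\simeq-\rho/3$.

Here $a=0$, and $u$, $\kappa-1$ and $|\mathcal K_{ij}-h_{ij}|$ are constants of modulus at most $R^{-2}[1+o(1)]$. Hence (A) holds with $L=R/(2r_h)$. The horizon lies at the depth
\begin{equation}
y_h=\frac12\,{\rm arcosh}\frac{R^2+1/2}{r_h^2+1/2}>\ln2L ,
\end{equation}
so that (B) holds as well. The dark radiation is
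\begin{equation}
8\pi G\rho_U=\frac{3(r_h^4+r_h^2)}{R^4}>\frac{3}{16L^4}.
\end{equation}
Therefore the power $L^{-4}$ in Eq.~(\ref{result}) cannot be improved. Moreover $y_h=\frac14\ln[1/(8\pi G\rho_U)]+O(1)$, and so the leading term of Eq.~(\ref{depth}) is sharp, including its coefficient.

The logarithm in Eq.~(\ref{result}) is already present in linear theory. For a mode of wave number $k_0\ll1$, the corrected Newtonian potential of \cite{GT} corresponds to $\rho_U\simeq\frac13k_0^2\ln(1/k_0)\,\rho$. This indicates that the logarithm cannot be removed, although we have not proved this for the non-linear equations.

There is no corresponding lower bound under (A) and (B). Take the anti-de Sitter soliton \cite{HM},
\begin{equation}
ds^2=r^2\left(-dt^2+dx_1^2+dx_2^2\right)+A\,d\phi^2+\frac{dr^2}{A},\qquad A=r^2-\frac{r_0^4}{r^2},
\end{equation}
with $r_0\to0$, and with a brane at $r=1$ carrying the matter required by Eq.~(\ref{junc}). The bulk is regular at every depth. Condition (A) holds with $L^2=1/(200r_0^4)$ and with $\chi$ independent of $\phi$. But $8\pi G\rho_U=-r_0^4=-1/(200L^2)$, which is much larger in modulus than $\Lambda_*$.

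\section{Astrophysical applications}

Laboratory tests of Newton's law require $\ell\lesssim0.1$ mm \cite{Kap}. We take $\ell=0.1$ mm, since smaller values make all the following bounds stronger. As in \cite{HC}, the matter is described by smooth density and pressure profiles.

The potentials in clusters are of order $10^{-5}$, and the profiles vary over distances of order $100$ kpc \cite{RB}. For $L=1$ pc one has, for example, $L|a|\sim10^{-10}$. Condition (A) is therefore satisfied by a wide margin for this and smaller values of $L\ge10^4\ell$, whatever the origin of the observed potential.

\subsection{Dark mass and virial mass of clusters}

For $L=1$ pc we find
\begin{equation}
y_L\simeq48\,\ell\simeq4.8\ {\rm mm},\qquad \Lambda_*\simeq5.2\times10^{-69}\ {\rm m}^{-2}.
\end{equation}
If the bulk is static and regular to this depth below the cluster, Eq.~(\ref{massbound}) gives for the dark mass inside a radius $R$
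\begin{equation}
M_U(R)\lesssim\frac{\Lambda_*R^3}{3G}\simeq3\times10^{-4}\left(\frac{R}{2\ {\rm Mpc}}\right)^3M_\odot .
\end{equation}
The missing mass inside $2$ Mpc is of order $10^{14}$--$10^{15}M_\odot$.

To compare with the virial mass relation of \cite{HC}, we pass to the Newtonian limit and neglect $\Lambda$. We use the definitions $\Omega=-GM^2/R_V$, $2K=GM_V^2/R_V$, $I=MR_I^2$ and $\bar\rho=3M/(4\pi R_VR_I^2)$ of that paper, where $M$ is the baryonic mass. Eq.~(\ref{virbound}) gives
\begin{equation}
\left(\frac{M_V}{M}\right)^2\le1+\frac{\Lambda_*}{4\pi G\bar\rho}. \label{MV}
\end{equation}
For $M=10^{14}M_\odot$ and $R_V=R_I=2$ Mpc the last term is $3\times10^{-18}$, far below the ordinary post-Newtonian corrections. Hence the relation $M_V\approx M_U\sqrt{R_V/R_U}\gg M$ proposed in \cite{HC}, where $R_U=GM_U^2/\Omega_U$, cannot be realized with such a bulk.

\subsection{Depth of the bulk below a dark radiation halo}

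Suppose instead that the dark radiation does supply the missing mass. For an isothermal gas with a $\beta$-profile, the required dark mass outside the core is \cite{HC}
\begin{equation}
GM_U\approx q_0r,\qquad q_0=\frac{3\beta k_BT_g}{\mu_gm_p},
\end{equation}
where $T_g$ is the temperature and $\mu_g\approx0.61$ the mean molecular weight of the gas. Thus $8\pi G\rho_U\approx q_0/r^2$. For $k_BT_g=5$ keV and $\beta=2/3$ we have $q_0\simeq1.7\times10^{-5}$, and at $r=1$ Mpc
\begin{equation}
8\pi G\rho_U\simeq1.8\times10^{-50}\ {\rm m}^{-2}.
\end{equation}

For $L=10^{12}$ m, Eq.~(\ref{result}) allows at most $3.7\times10^{-51}\ {\rm m}^{-2}$. Condition (B) must therefore fail at the depth
\begin{equation}
y_L\simeq37.5\,\ell<4\ {\rm mm}.
\end{equation}
The failure cannot be confined to a small part of the halo. It occurs below every patch of radius $40L\simeq270$ AU at whose center the dark radiation has this or a larger density. The conclusion does not depend on the dark pressure, and so it applies to every equation of state that produces the required mass, including the linear one used in \cite{HC}.

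\section{Discussions and final remarks}

The brane equations allow the dark mass in the virial theorem to be chosen freely. We have shown that this freedom disappears, as far as additional attraction is concerned, once the static five-dimensional equations are required to hold in a thin layer next to the brane. The reason is that positive dark radiation makes the function $F$ grow into the bulk. Eq.~(\ref{weq}), together with the focusing of geodesics, prevents this growth from continuing in a regular geometry. The resulting bound, Eq.~(\ref{result}), has the same order of magnitude in $\ell/L$ as the linear correction to Newton's law. It needs neither an expansion around anti-de Sitter space nor a boundary condition at its horizon.

The assumptions can be divided into three groups. First, the layer is static. Time-dependent Weyl fields, such as bulk gravitational waves, are not covered. Second, the bulk is a vacuum solution of the Einstein equations, with the Randall-Sundrum junction conditions. Models with induced gravity \cite{VS} or with bulk scalar fields \cite{FMQ} require a separate analysis. Third, the brane fields obey condition (A). Spherical symmetry is used only to pass from the mass bound (\ref{massbound}) to the virial inequality (\ref{virbound}).

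The bound is one-sided, and the last example of Section \ref{opt} shows that this is unavoidable under our assumptions. It is the side that matters for the missing mass. We have not tried to optimize the constant $10^4$, which contributes only about $2\ell$ to the depth (\ref{depth}).

The argument does not determine how the bulk fails to be regular below a halo. A smooth horizon is one of the possibilities, and it does occur in the homogeneous example of Section \ref{opt}. Whether a smooth static horizon can support the strongly inhomogeneous dark radiation of a cluster is not decided here. In any case, a static model of a dark radiation halo has to include a horizon, a singularity, another kind of boundary or bulk matter within a few millimeters of the brane, throughout the region where the dark radiation supplies the missing mass.

\end{document}
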